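# THE SHIFTS OF MONOMIAL IDEALS BEYOND SUBADDITIVITY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $t_i$ be the maximal shifts in the minimal free resolution of $S/I$, where $I$ is a monomial ideal over an arbitrary field. These numbers are known to be subadditive. We show that they also obey an infinite family of nonlinear constraints: if $t_p>(p-1)t_1$, then there is an integer $q\ge1$ such that $\tau=p-1+1/q$ satisfies $t_p\le\tau t_1$ and $(\tau-1)t_p\le\tau t_{p-1}$. This is best possible throughout that range. In particular, we determine the optimal bound for $t_3$ in terms of bounds for $t_1$ and $t_2$.

We also show that every multiplication on the resolution of a squarefree ideal, associative or not, generates homological degree $a+b$ from degrees $a$ and $b$ up to monomial factors. Hence the multigraded Betti numbers are submultiplicative.

## INTRODUCTION

Let $I$ be a monomial ideal in a polynomial ring $S$, and let $\mathbb F$ be the minimal free resolution of $S/I$. Write $t_i$ for the largest degree of a basis element of $\mathbb F_i$. The Taylor resolution gives $t_p\le pt_1$, and the subadditivity problem of [ACI15] asks for the finer inequality $t_{a+b}\le t_a+t_b$. Herzog and Srinivasan [HS15] proved the case
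$$t_p\le t_1+t_{p-1}.\tag{1}$$
Katthän [Kat19, Proposition 4.4] proved all cases for squarefree ideals such that $\mathbb F$ is a multigraded differential graded algebra (DGA). The problem was then settled for all monomial ideals by Adiprasito, Björner, Hakavuori, Margaritis and Welker [ABHMW24]. Two questions remain:

(a) Which sequences of shifts actually occur? In particular, when is (1) sharp?

(b) How much of the multiplicative explanation in [Kat19] survives without associativity?

Abedelfatah [Abe26] recently obtained bounds that can be stronger than repeated subadditivity, when an early shift lies below the Taylor bound. Our main result gives the exact relation between the three shifts in (1), whenever $t_p$ is less than $t_1$ away from the Taylor bound.

**Theorem** (Theorems 4.1 and 4.2). *Let $p\ge3$, and let $d,e,N$ be positive integers with $N>(p-1)d$. Over any field, there is a monomial ideal with $t_1\le d$, $t_{p-1}\le e$ and $t_p=N$ if and only if*
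$$N\le\tau d\quad\text{and}\quad(\tau-1)N\le\tau e\qquad\text{for some }\ \tau\in\Big\{p-1+\frac1q: q=1,2,3,\dots\Big\}.$$

If $\tau$ could vary continuously, these conditions would reduce to (1) and the Taylor bound. The content of the theorem is that $\tau$ is discrete, so the boundary of the admissible region is a staircase with infinitely many steps. For example, $t_3=t_1+t_2$ is possible only when $t_2-t_1$ divides $t_1$. For $p=3$ the theorem gives the optimal bound with no restriction on the range (Corollary 4.4). On the first step, $q=1$, we control all the intermediate shifts as well (Corollary 4.5). For $p\ge4$ we do not determine what happens when $t_p\le(p-1)t_1$.

As for question (b), Theorem 2.1 shows that associativity is unnecessary. For any multiplication, $\mathbb F_{a+b}$ is generated by the squarefree parts of products from $\mathbb F_a*\mathbb F_b$. This gives
$$\beta_{a+b,m}\le\sum_{\operatorname{lcm}(u,v)=m}\beta_{a,u}\,\beta_{b,v}$$
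for all monomial ideals. The main theorem of [ABHMW24] says that the right side is nonzero whenever the left side is. Its proof represents cycles by shuffle products, and Theorem 2.1 is a counterpart of that idea for arbitrary multiplications.

The main theorem rests on an observation about supports. The support of a cocycle of the Taylor complex is a set system with an exchange property, and the shifts are controlled by a fractional covering number of this system. We prove that this number has the form $p-1+1/q$ as soon as it exceeds $p-1$. The shape of the answer was suggested by the description, due to Frankl and Füredi [FF84], of triple systems with $0$ or $2$ triples on every four points. It also parallels the theorem of Andrásfai, Erdős and Sós [AES74]. Neither result is used below.

Section 1 collects the facts we need about resolutions and transversals. Section 2 treats products. Section 3 is purely combinatorial and contains the discreteness theorem, with an application to log canonical thresholds. In Section 4 we derive the bounds on the shifts and construct ideals attaining them.

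## 1. Preliminaries and notation

Let $\Bbbk$ be any field, $S=\Bbbk[x_1,\dots,x_n]$ and $\mathfrak m=\langle x_1,\dots,x_n\rangle$. Let $I\subseteq\mathfrak m$ be a nonzero monomial ideal. We write multidegrees as monomials and put
$$\beta_{i,m}=\dim_\Bbbk\operatorname{Tor}^S_i(S/I,\Bbbk)_m,\qquad t_i=\max\{\deg m:\beta_{i,m}\neq0\}.$$
Whenever $t_i$ appears, we assume $i\le\operatorname{pdim}S/I$. Fix a multihomogeneous basis of $\mathbb F$, and let $m_g$ be the multidegree of a basis element $g$. For a set $P$ we abbreviate $P\cup\{a\}$ and $P\setminus\{a\}$ to $P+a$ and $P-a$.

### 1.1. Polarization and multiplications

Polarization identifies the lcm lattice of $I$ with that of a squarefree ideal. It preserves total degrees, the Betti numbers at corresponding lattice elements, and the bigraded algebra $\operatorname{Tor}^S(S/I,\Bbbk)$; see [GPW99, Pee11]. We may therefore assume in all proofs that $I$ is squarefree. Then every $m_g$ is squarefree.

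By a *multiplication* we mean a multigraded $S$-linear chain map $*:\mathbb F\otimes_S\mathbb F\to\mathbb F$ with $1*1=1$. Such maps exist and induce the product on Tor. The map $f\mapsto f*1$ is homotopic to the identity, so $f*1\equiv f$ modulo $\mathfrak m\mathbb F$.

Following [Kat19, Lemma 1.4], the *squarefree part* of a product of two basis elements is
$$|g*h|_{\rm sqf}:=\frac{g*h}{\gcd(m_g,m_h)}.$$
It lies in $\mathbb F$ because all basis elements have squarefree multidegree.

### 1.2. Taylor cochains

Fix a monomial $m\in I$, and let $A$ be the set of minimal generators of $I$ dividing $m$. Let $\mathbb T$ be the Taylor resolution, with basis elements $\mathbf g_W$. Its strand $\mathbb T_m$ is the augmented chain complex of the simplex on $A$, with basis $(m/\operatorname{lcm}W)\mathbf g_W$ for $W\subseteq A$.

Let $C^j(m)$ be the space of alternating maps $A^j\to\Bbbk$ that vanish on tuples whose lcm is not $m$. With the simplicial coboundary, $C^\bullet(m)$ is dual to $(\mathbb T\otimes\Bbbk)_m$. Hence $\dim H^j(C^\bullet(m))=\beta_{j,m}$.

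**Lemma 1.1.** *Let $p\ge2$, and let $\omega\in C^p(m)$ be a cocycle that is not a coboundary. Let $\mathcal H$ be the family of $p$-subsets of $A$ on which $\omega$ is nonzero.*

1. *For $P\in\mathcal H$ and $s\in A\setminus P$ there is an $a\in P$ with $P-a+s\in\mathcal H$.*
2. *For every $a\in A$ there are a monomial $y_a\mid m$ and a $(p-1)$-set $Q\subseteq A$ such that $\beta_{p-1,y_a}\ne0$, $\operatorname{lcm}Q\mid y_a$ and $Q+a\in\mathcal H$.*

*Proof.* Regard $\omega$ as a linear form on $(\mathbb T_p)_m$. For $a\in A$, let $\omega_a=\omega(a,-)$, a linear form on $(\mathbb T_{p-1})_m$. The cocycle identity reads $\omega=\omega_a\circ\partial$. Evaluating $\omega=\omega_s\circ\partial$ on $P$ proves the first claim.

For the second, write $\mathbb T$ as the multigraded direct sum of $\mathbb F$ and a contractible complex. The form $\omega$ vanishes on $\mathfrak m\mathbb T$ and is nonzero on the homology of $(\mathbb T\otimes\Bbbk)_m$. So $\omega(f)\ne0$ for some basis element $f\in\mathbb F_p$ of multidegree $m$. Then $\omega_a(\partial f)\ne0$, and hence $\omega_a((m/m_g)g)\neq0$ for some basis element $g\in\mathbb F_{p-1}$. As an element of $\mathbb T$, $g$ is a combination of the $\mathbf g_Q$ with $\operatorname{lcm}Q\mid m_g$. Take $y_a=m_g$. ∎

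### 1.3. Transversals and covers

Let $\mathcal H$ be a nonempty family of $p$-subsets of a finite set $A$. A *transversal* is a subset of $A$ that meets every member of $\mathcal H$. A transversal $F$ is minimal if and only if, for each $s\in F$, some member meets $F$ exactly in $s$.

A *cover* is a function $\lambda:A\to\mathbb R_{\ge0}$ with $\lambda(F):=\sum_{a\in F}\lambda(a)\ge1$ for every transversal $F$. Let $\tau(\mathcal H)$ be the least value of $\lambda(A)$ over all covers.

A *packing* assigns a weight $\mu_F\ge0$ to each minimal transversal $F$, so that $\mu(a):=\sum_{F\ni a}\mu_F\le1$ for all $a\in A$. By linear programming duality, $\tau(\mathcal H)$ is the largest total weight of a packing. For optimal $\lambda$ and $\mu$, complementary slackness says that
$$\mu_F>0\ \Rightarrow\ \lambda(F)=1,\qquad\quad\lambda(a)>0\ \Rightarrow\ \mu(a)=1.\tag{2}$$

**Lemma 1.2.**

1. *Suppose $A'\subseteq A$ contains a member of $\mathcal H$, and let $\mathcal H|_{A'}$ consist of the members contained in $A'$. Then $\tau(\mathcal H|_{A'})\ge\tau(\mathcal H)$.*
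2. *If a nonempty subfamily of $\mathcal H$ has intersection $K$ and union $U$, then $\tau(\mathcal H)\le(|K|+|U|)/2$. In particular, $\tau(\mathcal H)\le p$.*

*Proof.* A transversal of $\mathcal H$ intersects $A'$ in a transversal of $\mathcal H|_{A'}$. So a cover of $\mathcal H|_{A'}$, extended by zero, is a cover of $\mathcal H$. For the second claim, every transversal either meets $K$ or contains two elements of $U$. Thus $(\mathbf 1_K+\mathbf 1_U)/2$ is a cover. ∎

## 2. Products in the minimal free resolution

**Theorem 2.1.** *Let $I$ be squarefree, and let $*$ be any multiplication on $\mathbb F$. For $a,b\ge1$ and every squarefree monomial $m$, the space $(\mathbb F_{a+b}\otimes\Bbbk)_m$ is spanned by the classes of the elements $|g*h|_{\rm sqf}$, where $g\in\mathbb F_a$ and $h\in\mathbb F_b$ are basis elements with $\operatorname{lcm}(m_g,m_h)=m$.*

*Proof.* The strand $V=\mathbb F_m$ has the basis $\bar g=(m/m_g)g$, where $m_g\mid m$. For $u\mid m$, let $V(u)$ be the span of the $\bar g$ with $m_g\mid u$. This subcomplex is isomorphic to the strand $\mathbb F_u$, so it is exact when $u\in I$.

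Multiplication by $m$ is an isomorphism $\mathbb F_m\to\mathbb F_{m^2}$. Hence $v\otimes v'\mapsto(v*v')/m$ is a chain map $V\otimes_\Bbbk V\to V$. It sends $\bar g\otimes\bar h$ to $(m/u)|g*h|_{\rm sqf}$, where $u=\operatorname{lcm}(m_g,m_h)$. Let $D$ be the quotient of $V\otimes V$ by the span of the $\bar g\otimes\bar h$ with $u\ne m$. It is a double complex with anticommuting differentials $\partial'$ and $\partial''$, and we obtain a chain map
$$\varphi:\operatorname{Tot}D\to(\mathbb F\otimes\Bbbk)_m .$$
The target has zero differential. We must show that $\varphi$ maps $D_{a,b}$ onto $(\mathbb F_{a+b}\otimes\Bbbk)_m$.

We claim that $(D_{i,\bullet},\partial'')$ is exact for $i\ge1$. It is a direct sum, over the basis elements $g\in\mathbb F_i$ with $m_g\mid m$, of the complexes $V/\sum_xV(m/x)$. Here $x$ runs through the variables dividing $m/m_g$. Since $m_g\in I$, the complex $V$ and all intersections of these $V(m/x)$ are exact. They are spanned by subsets of one basis, so induction with the Mayer–Vietoris sequence shows that their sum is exact. The claim follows.

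Let $f\in\mathbb F_{a+b}$ be a basis element of multidegree $m$, and put $z_0=f\otimes\bar1$. Then $\varphi(z_0)$ is the class of $f$. Clearly $\partial''z_0=0$, and $\partial'z_0=0$ in $D$ because $\mathbb F$ is minimal.

Suppose that $j<b$ and that $z_j\in D_{a+b-j,j}$ is killed by both differentials. Write $z_j=\partial''w$ and put $z_{j+1}=-\partial'w$. Then $z_{j+1}$ is again killed by both differentials, and $z_j-z_{j+1}=(\partial'+\partial'')w$. Thus $\varphi(z_{j+1})=\varphi(z_j)$. After $b$ steps we reach $z_b\in D_{a,b}$, which maps to the class of $f$. ∎

**Corollary 2.2.** *For every monomial ideal, every monomial $m$ and all $a,b\ge1$,*
$$\beta_{a+b,m}\le\sum_{\operatorname{lcm}(u,v)=m}\beta_{a,u}\beta_{b,v}.$$
*In particular, $\beta_{a+b}\le\beta_a\beta_b$ and $t_{a+b}\le t_a+t_b$. If $t_{a+b}=t_a+t_b$, then the part of $\operatorname{Tor}_{a+b}^S(S/I,\Bbbk)$ of degree $t_{a+b}$ lies in $\operatorname{Tor}_a\cdot\operatorname{Tor}_b$. Hence subadditivity is strict when $S/I$ is Golod.*

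*Proof.* Polarize and count the spanning vectors in Theorem 2.1. If $\deg m=t_a+t_b$, then the monomials $m_g$ and $m_h$ occurring there are coprime, so $|g*h|_{\rm sqf}=g*h$. For a Golod ring all such products vanish in Tor. ∎

## 3. Exchange systems

**Definition 3.1.** An *exchange system of rank $p$* on a finite set $A$ is a nonempty family $\mathcal H$ of $p$-subsets of $A$ with the following property. For each $P\in\mathcal H$ and $s\in A\setminus P$, there is an $a\in P$ with $P-a+s\in\mathcal H$.

Axioms of this kind appear in Todd's work on complementary pivoting [Tod74]. By Lemma 1.1, the support of a nontrivial Taylor cocycle is an exchange system. The restrictions in Lemma 1.2(1) of an exchange system are again exchange systems.

### 3.1. Minimal transversals

The next proposition is the main step. It says that one set $Q$ witnesses the minimality of a transversal at all of its elements simultaneously.

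**Proposition 3.2.** *Let $\mathcal H$ be an exchange system of rank $p\ge2$ with $\tau(\mathcal H)>p-1$. For every minimal transversal $F$ there is a $(p-1)$-set $Q\subseteq A\setminus F$ such that $Q+s\in\mathcal H$ for all $s\in F$.*

*Proof.* Take a counterexample with $|A|$ minimal, and put $X=A\setminus F$. No member of $\mathcal H$ lies in $X$. For $s\in F$ let
$$\mathcal H_s=\{Q\subseteq X:Q+s\in\mathcal H\},\qquad E_s=\bigcap_{Q\in\mathcal H_s}Q .$$
Each $\mathcal H_s$ is nonempty, but the families $\mathcal H_s$ have no common member. So $r:=|F|\ge2$. By Lemma 1.2(1) and minimality, the proposition holds for all nonempty proper restrictions of $\mathcal H$. We use this twice.

First, $F-s$ is a minimal transversal of $\mathcal H|_{A-s}$. Hence there is a set $Q_s$ with
$$Q_s\in\mathcal H_{s'}\ \text{ for all }s'\in F-s,\qquad Q_s\notin\mathcal H_s.\tag{3}$$
These sets are distinct, so $|X|\ge p$.

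Second, if some $x\in X$ lay in no $E_s$, then $F$ would be a minimal transversal of $\mathcal H|_{A-x}$. That would give a smaller counterexample. Therefore
$$X=\bigcup_{s\in F}E_s.\tag{4}$$
In each of the following cases we show that $\tau(\mathcal H)\le p-1$, which is a contradiction.

*Case 1: $r=2$.* Write $F=\{s,s'\}$. Choose $Q\in\mathcal H_s$ and $x\in X\setminus Q$, and exchange $x$ into $Q+s$. It cannot replace $s$, so $\mathcal H_s$ has a second member. Hence $|E_s|\le p-2$, and likewise $|E_{s'}|\le p-2$. The intersection of all members of $\mathcal H$ lies in $E_s\cap E_{s'}$. By (4), their union lies in $E_s\cup E_{s'}\cup F$. Lemma 1.2(2) gives
$$\tau(\mathcal H)\le\tfrac12(|E_s|+|E_{s'}|+2)\le p-1.$$

From now on $r\ge3$. Put $D_s=X\setminus Q_s$. These sets all have size $c=|X|-p+1\ge1$. By (3), $D_s$ is disjoint from $E_{s'}$ whenever $s'\ne s$. An element lying in two of the $D_s$ would therefore contradict (4), so the $D_s$ are pairwise disjoint.

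*Case 2: $c(r-2)\ge2$.* Let $\lambda$ be $1/2$ on $\bigcup_sD_s$, $1$ on the rest of $X$, and $1/r$ on $F$. Let $T$ be a transversal with $\lambda(T\cap X)<1$. If $T\cap X=\emptyset$, then $T=F$ and $\lambda(T)=1$. Otherwise $T\cap X$ is a single element of some $D_s$. Then $T$ misses $Q_s$, so it contains $F-s$ by (3), and $\lambda(T)\ge\frac12+\frac{r-1}{r}>1$. Thus $\lambda$ is a cover. Its total weight is
$$|X|-\frac{rc}2+1=p-\frac{c(r-2)}2\le p-1.$$

*Case 3: $r=3$ and $c=1$.* Write $F=\{s_1,s_2,s_3\}$ and $X=C\cup\{x_1,x_2,x_3\}$, where $|C|=p-3$ and $Q_i:=Q_{s_i}=X-x_i$. By (3), $Q_i+s_j\in\mathcal H$ exactly when $i\ne j$.

Suppose first that $C+x_l+s_i+s_j\in\mathcal H$ whenever $\{i,j,l\}=\{1,2,3\}$. Then every pair among the six elements $x_i,s_i$ is avoided by a member of $\mathcal H$:

- the pair $\{x_i,x_j\}$ is avoided by $C+x_l+s_i+s_j$;
- the pairs $\{s_i,s_j\}$ and $\{x_i,s_j\}$ are avoided by $Q_i+s_l$, for any $l\notin\{i,j\}$.

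So a transversal disjoint from $C$ contains at least three of the six. Weight $1$ on $C$ and weight $1/3$ on the six elements give a cover of total weight $p-1$.

By symmetry we may now assume that $C+x_3+s_1+s_2\notin\mathcal H$. Exchange $s_1$ into
$$Q_1+s_2=C+x_2+x_3+s_2 .$$
It can replace neither $s_2$ nor $x_2$, so it replaces some $a\in C+x_3$. In the same way, exchanging $s_2$ into $Q_2+s_1$ replaces some $a'\in C+x_3$.

If $a=a'=x_3$, then the two resulting members, together with $Q_3+s_1$ and $Q_3+s_2$, are the unions of $C$ with the four triples in $\{x_1,x_2,s_1,s_2\}$. Their intersection has $p-3$ elements and their union has $p+1$.

Otherwise we may assume that $a\in C$. Consider the four members
$$Q_1+s_2,\qquad Q_2+s_1,\qquad Q_3+s_1,\qquad Q_1+s_1+s_2-a.$$
Their intersection is $C-a$, of size $p-4$. Their union is $X+s_1+s_2$, of size $p+2$.

In both situations Lemma 1.2(2) gives $\tau(\mathcal H)\le p-1$. ∎

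### 3.2. The values of the covering number

**Theorem 3.3.** *Let $\mathcal H$ be an exchange system of rank $p\ge2$ with $\tau:=\tau(\mathcal H)>p-1$.*

1. *Every optimal cover $\lambda$ satisfies $\lambda(F)=1$ for every minimal transversal $F$.*
2. *There is an integer $q\ge1$ with $\tau=p-1+1/q$.*
3. *If $q=1$, then the minimal transversals partition $A$ into $p$ sets. The members of $\mathcal H$ are exactly the sets with one element in each of them.*

*Proof.* Put $\delta=\tau-(p-1)>0$, and let $\mu$ be an optimal packing. Fix a minimal transversal $F$ and take $Q$ from Proposition 3.2. A transversal that misses $Q$ contains $F$. So $Q$ meets every minimal transversal other than $F$, and the numbers $c_{F,F'}=|F'\cap Q|-1$, for $F'\ne F$, are nonnegative integers. Counting in two ways,
$$\sum_{a\in Q}\mu(a)=\sum_{F'}|F'\cap Q|\,\mu_{F'}=\tau-\mu_F+\sum_{F'\ne F}c_{F,F'}\,\mu_{F'}.$$
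Since $|Q|=p-1$, this becomes
$$\mu_F=\delta+\sum_{a\in Q}\big(1-\mu(a)\big)+\sum_{F'\ne F}c_{F,F'}\,\mu_{F'}.\tag{5}$$
In particular $\mu_F\ge\delta>0$, and the first claim follows from (2).

For the second claim, let $A'$ be the support of an optimal cover $\lambda$. The set $A\setminus A'$ has weight zero, so it is not a transversal. Hence $A'$ contains a member of $\mathcal H$. If $T$ is a transversal of $\mathcal H|_{A'}$, then $T\cup(A\setminus A')$ is a transversal of $\mathcal H$, and so $\lambda(T)\ge1$. Together with Lemma 1.2(1), this shows that $\tau(\mathcal H|_{A'})=\tau$ and that $\lambda$ is optimal for the restriction.

We may therefore assume that $A'=A$. Then $\mu(a)=1$ for all $a$ by (2), and (5) reads
$$\mu_F=\delta+\sum_{F'\ne F}c_{F,F'}\,\mu_{F'}.$$
Every $F'$ with $c_{F,F'}\neq0$ has $\mu_{F'}<\mu_F$. By induction in order of increasing weight, each $\mu_F$ is an integer multiple of $\delta$. The same then holds for $1=\mu(a)$, which proves the second claim.

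Finally let $\delta=1$, and return to the original set $A$. By (5) we have $\mu_F\ge1$ for all $F$. So the minimal transversals are pairwise disjoint, each has weight $1$, and there are $p$ of them. Every member of $\mathcal H$ has exactly one element in each. By the exchange property, every element of $A$ lies in a member, so we have a partition.

Conversely, let $P$ have one element in each minimal transversal. Then $A\setminus P$ is not a transversal. So $P$ contains a member of $\mathcal H$, and hence equals it. ∎

Before turning to shifts, we record a consequence for singularities. By [How01], the log canonical threshold of a squarefree monomial ideal over $\mathbb C$ is the largest total weight that can be placed on its generators so that each variable receives weight at most $1$.

**Corollary 3.4.** *Let $\Delta$ be a pure simplicial complex in which every face of codimension one lies in at least two facets, for example a pseudomanifold without boundary. Let $p\geq 2$ be the height of its Stanley–Reisner ideal $I_\Delta$. If $\operatorname{lct}(I_\Delta)>p-1$, then $\operatorname{lct}(I_\Delta)=p-1+1/q$ for an integer $q\ge1$.*

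*Proof.* The complements of the facets form an exchange system $\mathcal H$ of rank $p$. Its transversals are the nonfaces of $\Delta$, so $\tau(\mathcal H)=\operatorname{lct}(I_\Delta)$. ∎

## 4. Consequences for the shifts

### 4.1. The bound

**Theorem 4.1.** *Let $I$ be a monomial ideal and $p\ge2$. Suppose that $\beta_{p,m}\ne0$ and $\deg m>(p-1)t_1$. Then there is an integer $q\ge1$ such that $\tau=p-1+1/q$ satisfies*
$$\deg m\le\tau\,t_1\qquad\text{and}\qquad(\tau-1)\deg m\le\tau\,t_{p-1}.$$
*If this integer is $q=1$, then moreover $i\deg m\le p\,t_i$ for all $1\le i\le p$.*

*Proof.* Assume that $I$ is squarefree. Choose a cocycle in $C^p(m)$ that is not a coboundary, and let $\mathcal H$ be its support, as in Lemma 1.1. Put $\tau=\tau(\mathcal H)$ and let $\lambda$ be an optimal cover.

For a variable $x\mid m$, let $A_x$ be the set of generators in $A$ that are divisible by $x$. Every member of $\mathcal H$ has lcm $m$, so $A_x$ is a transversal. Therefore
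$$\deg m\le\sum_{x\mid m}\lambda(A_x)=\sum_{a\in A}\lambda(a)\deg a\le\tau t_1 .$$
Hence $\tau>p-1$, and Theorem 3.3(2) gives $\tau=p-1+1/q$.

For each $x\mid m$ choose a minimal transversal $F_x\subseteq A_x$. For $a\in A$ take $y_a$ and $Q$ from Lemma 1.1(2). If $x\nmid y_a$, then $Q$ is disjoint from $A_x$. Since $Q+a\in\mathcal H$, this forces $a\in F_x$. By Theorem 3.3(1),
$$\sum_{a:\ x\nmid y_a}\lambda(a)\le\lambda(F_x)=1 .$$
Summing over the variables of $m$, we get
$$\tau t_{p-1}\ge\sum_{a\in A}\lambda(a)\deg y_a=\sum_{x\mid m}\ \sum_{a:\ x\mid y_a}\lambda(a)\ge(\tau-1)\deg m .$$

Now let $q=1$. Take the partition $A=F_1\sqcup\dots\sqcup F_p$ from Theorem 3.3(3), and fix $a_j\in F_j$ for each $j$. We use two facts. Any set with one element from each $F_j$ has lcm $m$. No $p-1$ generators have lcm $m$, because $\deg m>(p-1)t_1$.

Let $J\subseteq\{1,\dots,p\}$ have $i$ elements, and put $w=\operatorname{lcm}(a_j:j\in J)$. If $u\in F_l$ divides $w$, then $l\in J$. Otherwise $u$ would be redundant in the set $\{u\}\cup\{a_j:j\ne l\}$, whose lcm is $m$.

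Call a set a *$J$-section* if it consists of one element from each $F_j$ with $j\in J$. Among the lcms of $J$-sections that divide $w$, choose one that is minimal under divisibility, say $m_J=\operatorname{lcm}R$.

Map each generator dividing $m_J$ to the index in $J$ of its class. Pull back a nonzero top cochain of the simplex on $J$ along this map. The result is a cocycle $\omega_J$ whose support consists of the $J$-sections among these generators. By minimality they all have lcm $m_J$, so $\omega_J\in C^i(m_J)$.

No proper subset of $R$ has lcm $m_J$, since adjoining the $a_j$ with $j\notin J$ would give fewer than $p$ generators with lcm $m$. Hence every coboundary in $C^i(m_J)$ vanishes on $R$, whereas $\omega_J$ does not. Thus $\beta_{i,m_J}\neq0$.

For each variable $x\mid m$, the transversal $A_x$ contains some $F_j$. Then $x\mid m_J$ whenever $j\in J$. Consequently
$$\binom pi t_i\ge\sum_{|J|=i}\deg m_J\ge\binom{p-1}{i-1}\deg m,$$
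which is the last assertion. ∎

### 4.2. Sharpness

The extremal ideals come from the theorem of Buchsbaum and Eisenbud [BE77], in the following form. Suppose that the submaximal Pfaffians of an alternating matrix of size $2q+1$, with entries in $\mathfrak m$, generate a homogeneous ideal of height $3$. Then the quotient is Gorenstein. Its minimal resolution is
$$0\to S\to S^{2q+1}\to S^{2q+1}\to S,$$
with the matrix as the middle map and the signed Pfaffians as the two outer maps.

**Theorem 4.2.** *Let $p\ge3$, and let $d,e,N$ be positive integers with $N>(p-1)d$. Over any field the following are equivalent:*

1. *Some monomial ideal has $t_1\le d$, $t_{p-1}\le e$ and $t_p=N$.*
2. *Some Gorenstein monomial ideal of height $p$ has these properties.*
3. *There is an integer $q\ge1$ such that $\tau=p-1+1/q$ satisfies $N\le\tau d$ and $(\tau-1)N\le\tau e$.*

*Proof.* The implication $2\Rightarrow1$ is trivial, and $1\Rightarrow3$ is Theorem 4.1.

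Assume 3. Put $h=\lfloor N/\tau\rfloor$, $h'=\lceil N/\tau\rceil$ and $\sigma=2+1/q$. The two inequalities give
$$N-e\le h\le h'\le d.$$
From $1\le N-(p-1)d\le d/q$ we get $d\ge q$. Hence $N\ge(p-1)q+1=\tau q$, and $h\ge q$.

The intervals $[(p-3)h,(p-3)h']$ and $[N-\sigma h',N-\sigma h]$ both contain $(p-3)N/\tau$. They also contain a common integer $c$. This is clear if $h=h'$. Otherwise the second interval has length $\sigma>2$, so it contains the floor or the ceiling of $(p-3)N/\tau$, and the first interval contains both.

Write $c=c_1+\dots+c_{p-3}$ with integers $h\le c_j\le h'$, and put $M=N-c$. Then $h\le M/\sigma\le h'$. In particular $M\ge\sigma q=2q+1$.

For $i\in\mathbb Z/(2q+1)$ put
$$w_i=\Big\lfloor\frac{(i+1)M}{2q+1}\Big\rfloor-\Big\lfloor\frac{iM}{2q+1}\Big\rfloor\ge1,\qquad y_i=x_i^{w_i},$$
and let $J$ be generated by the $2q+1$ products $y_iy_{i+1}\cdots y_{i+q-1}$. The degree of each product is the floor or the ceiling of $M/\sigma$, so it lies in $[h,h']$.

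Consider the alternating matrix, indexed modulo $2q+1$, with entry $y_i$ in position $(2i,2i+1)$, entry $-y_i$ in the transposed position, and zeros elsewhere. Its graph is an odd cycle. Deleting a vertex leaves a path with a unique perfect matching. So the submaximal Pfaffians are, up to sign, the generators of $J$.

Deleting any two elements of $\mathbb Z/(2q+1)$ leaves $q$ consecutive ones, and $J\subseteq\langle x_0,x_q,x_{2q}\rangle$. Thus $J$ has height $3$ and is Gorenstein. The relation given by a row of the matrix has as its multidegree the product of the $q+1$ factors $y_i$ missing from the corresponding Pfaffian. The last shift of $J$ is therefore $\sum_iw_i=M$.

Take new variables $z_j$ and put
$$I=J+\langle z_1^{c_1},\dots,z_{p-3}^{c_{p-3}}\rangle .$$
This ideal is Gorenstein of height $p$, with $t_p=M+c=N$. Its generators have degrees in $[h,h']$. So $t_1\le d$, and the self-duality of the resolution gives $t_{p-1}\le N-h\le e$. ∎

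### 4.3. Corollaries and examples

We first describe the equality case of (1).

**Corollary 4.3.** *Let $p\ge3$, and let $d,N$ be positive integers with $N>(p-1)d$. There is a monomial ideal with $t_1=d$ and $t_p=t_1+t_{p-1}=N$ if and only if $N-(p-1)d$ divides $d$.*

*Proof.* Theorem 4.1 gives $t_1\ge N/\tau$ and $t_{p-1}\ge N-N/\tau$. If $t_1+t_{p-1}=N$, then both are equalities, and $N-(p-1)d=d/q$. Conversely, if $N-(p-1)d=d/q$, apply Theorem 4.2 with $e=N-d$. By (1), the resulting ideal has $t_1=d$ and $t_{p-1}=e$. ∎

**Corollary 4.4.** *For integers $1\le d<e$, the largest value of $t_3$ among monomial ideals with $t_1\le d$ and $t_2\le e$ is*
$$\max_{q\ge1}\ \Big\lfloor\min\Big(\frac{2q+1}{q}\,d,\ \frac{2q+1}{q+1}\,e\Big)\Big\rfloor .$$
*If a monomial ideal has $t_3=t_1+t_2$, then $t_2-t_1$ divides $t_1$.*

*Proof.* The term with $q=d$ equals $2d+1$. So the maximum lies in the range of Theorem 4.2, which gives the first statement. For the second, note that $t_2>t_1$, because every generator occurs in some minimal relation. Hence $t_3>2t_1$, and Corollary 4.3 applies. ∎

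**Corollary 4.5.** *For every monomial ideal, every $p\geq 2$ and all $1\le i\le p$,*
$$t_p\le\max\Big(\big(p-\tfrac12\big)t_1,\ \frac pi\,t_i\Big).$$

*Proof.* If $t_p>(p-\frac12)t_1$, then the integer in Theorem 4.1 is $q=1$. ∎

**Example 4.6.** Let $c$ be a positive integer, and suppose that $t_1\le6c$ and $t_2\le10c$. Subadditivity allows $t_3=16c$, but the true maximum is $15c$. So the improvement grows linearly with the degrees.

**Example 4.7.** Let $I$ be generated in degree $d$, and suppose that $t_2<2d$. For odd $p$, subadditivity and [Abe26, Theorem 1.1] both give $t_p\le pd-(p-1)/2$. If $3\le p\le d$, then Corollary 4.5 with $i=2$ gives $t_p\le pd-(p+1)/2$.

**Example 4.8.** The constant $p-\frac12$ in Corollary 4.5 cannot be lowered for $p\ge3$. The edge ideal of a pentagon together with $p-3$ disjoint edges has $t_1=2$, $t_{p-1}=2p-3$ and $t_p=2p-1$. Thus $t_p=(p-\frac12)t_1>\frac p{p-1}t_{p-1}$.
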